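\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\A}{\mathscr A}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sq}[1]{[\![#1]\!]}

\begin{document}

\title[Maximal regularity for systems with memory]{Maximal regularity for parabolic systems with arbitrary memory and coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

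\begin{abstract}
We prove maximal $L^p(L^q)$-regularity for parabolic systems of order $2m$ in which the time derivative is replaced by $\partial_t(k_0u+k*u)$, with $k$ any non-negative, non-increasing, locally integrable kernel. The coefficients are measurable in time and have small mean oscillation in space. The constants do not depend on the kernel, and Muckenhoupt weights in time are allowed if $k$ is log-convex. The main step is an energy estimate for the matrix symbols, which dominates each frequency block of the solution by a scalar relaxation equation. A random time change gives results on domains.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the evolution equation with memory
\begin{equation}\label{eq:intro}
\partial_t(k_0u+k*u)+A(t)u=f\quad\text{on }(0,T)\times\R^d .
\end{equation}
Here $k_0\ge0$, the kernel $k$ is non-negative, non-increasing and locally integrable, and $A(t)$ is a Legendre--Hadamard elliptic $N\times N$ system of order $2m$, in divergence or non-divergence form. Its coefficients have small mean oscillation in space and no regularity in time. The pairs $(k_0,k)=(1,0)$ and $(0,t^{-\vartheta}/\Gamma(1-\vartheta))$ give the ordinary and the fractional time derivative. Other kernels give the multi-term, distributed order and tempered derivatives which model anomalous diffusion (see \cite{VZ}).

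In Theorem \ref{thm:main} we obtain maximal $L^p(L^q)$-regularity for \eqref{eq:intro} for all these kernels and all $p,q\in(1,\infty)$, with constants independent of the kernel. To our knowledge this was open for general kernels even for a single second order equation with $x$-independent coefficients.

The proof starts from an idea of Gallarati and Veraar \cite{GV}, who treat the ordinary derivative. The symbols of a system at different times do not commute, so the solution operator has no explicit symbol. They observed that ellipticity gives an energy estimate for this symbol, and that the same estimate controls its derivatives in the frequency variable. With memory there is no evolution family to which this could be applied. We instead put the energy estimate and the derivative bounds into one submultiplicative norm, and deduce that each frequency block of $u$ is dominated by the solution of a scalar equation (Theorem \ref{thm:dom}). This uses only that the time derivative has a positive resolvent, and leads to a characterization of maximal regularity for all operators with that property (Theorem \ref{thm:char}). A second argument transfers estimates from $\partial_t$ to every kernel without changing the constant (Theorem \ref{thm:transfer}) and covers boundary value problems.

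If $A$ does not depend on time, maximal regularity for \eqref{eq:intro} follows from theorems on sums of commuting operators (see \cite{CP90,Pr,Za05}). The non-commutative versions of these theorems \cite{MP,PS} need commutator estimates, which here require smoothness of the coefficients in time. For general kernels and measurable coefficients there is the Hilbert space theory of weak solutions in \cite{Za09}.

Much more is known for the fractional derivative. Kim, Kim and Lim \cite{KKL} treated coefficients which are piecewise continuous in time. Dong and Kim \cite{DK19,DK20,DK21,DK23} removed all time regularity for scalar second order equations, extending the theory for $\partial_t$ in \cite{Kr,DK11,DK18}. Recently Dong and Ryu \cite{DR} proved weighted mixed-norm estimates with non-local operators in space, and Choi and Ryu \cite{CR} studied rough coefficients by a frequency localized maximum principle. The arguments of Dong and Kim use scaling and a gain of integrability in time. Neither is available in general: the kernel $k(t)=\int_t^\infty s^{-1}e^{-s}\,ds$ gives the operator $\log(1+\partial_t)$. Our results contain the whole space estimate of \cite{DK21} and extend it to general kernels, to systems and to any order. Theorem \ref{thm:main} does not cover the partially measurable coefficients of \cite{DK23} or the non-local operators of \cite{DR}.

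Section \ref{sec:results} contains the hypotheses and the statements. The domination of frequency blocks is proved in Section \ref{sec:dom} and the transference in Section \ref{sec:transfer}. Section \ref{sec:proofs} completes the proofs of the main results and treats the initial value problem.

\section{Assumptions and main results}\label{sec:results}

\subsection{Weights}
We write $\lb g\rb_E$ for the mean of $g$ over $E$, $M$ for the uncentred Hardy--Littlewood maximal operator over cubes, and $D=-i\nabla$. For $q\in(1,\infty)$, the class $A_q$ consists of the weights with
\[
[w]_{A_q}=\sup_Q\,\lb w\rb_Q\,\lb w^{-1/(q-1)}\rb_Q^{q-1}<\infty .
\]
Let $L^q_w=L^q(\R^d,w;\C^N)$ and let $W^{n,q}_w$ be the corresponding Sobolev space. The space $W^{-n,q}_w$ consists of the distributions $\sum_{|\alpha|\le n}D^\alpha f_\alpha$ with $f_\alpha\in L^q_w$, with the quotient norm.

Fix $\varphi_0\in C^\infty(\R^d)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\ge1$, and $\Delta_j=\varphi_j(D)$. We use the following facts for $w\in A_q$. Their constants depend on $w$ only through an upper bound for $[w]_{A_q}$.
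\begin{enumerate}
\item[(W1)] $M$ is bounded on $L^q(w;\ell^r)$ for $r\in(1,\infty)$ \cite{AJ}, and $w\in A_{q/s}$ for some $s\in(1,q)$ \cite{CMP}.
\item[(W2)] $\|g\|_{L^q_w}\eqsim\|(\sum_{j\ge0}|\Delta_jg|^2)^{1/2}\|_{L^q(w)}$ for $g\in L^q_w$ \cite{Ku}.
\item[(W3)] $\|F\|_{L^q(w)}\le C\|M^\#F\|_{L^q(w)}$ for $F\in L^q(w)$, where $M^\#$ is the dyadic sharp maximal operator \cite[Theorem 2.3]{DK18}.
\item[(W4)] If $\|F\|_{L^q(w)}\le C([w]_{A_q})\|H\|_{L^q(w)}$ for all $w\in A_q$, with $C(\cdot)$ increasing, then the same is true with $q$ replaced by any $p\in(1,\infty)$ \cite{CMP}.
\end{enumerate}

\subsection{Memory kernels}
Let $J=(0,T)$ with $0<T\le\infty$. Our standing assumption is:
\begin{enumerate}
\item[\textbf{(K)}] $k_0\ge0$, and $k:(0,\infty)\to[0,\infty)$ is non-increasing and integrable near $0$.
\end{enumerate}
For a Banach space $X$ and $u,g\in L^1_{\rm loc}([0,T);X)$ we write $\D u=g$ if
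\[
k_0u+k*u=1*g\quad\text{a.e. on }J,
\]
where $*$ is convolution on the half-line. This includes a zero initial condition.

Let $\hat k$ be the Laplace transform of $k$. Then $\phi(z)=z(k_0+\hat k(z))$ is a Bernstein function. By \cite[Theorem 5.2]{SSV} there is a vaguely continuous convolution semigroup $(\pi_s)_{s\ge0}$ of sub-probability measures on $[0,\infty)$ with $\hat\pi_s=e^{-s\phi}$. For $\mu>0$ put
\[
\rho_\mu=\int_0^\infty\mu e^{-\mu s}\pi_s\,ds,\qquad R_\mu g=\rho_\mu*g,\qquad G_\mu=\mu^{-1}R_\mu .
\]
The measure $\rho_\mu$ has mass at most $1$, and $\rho_\mu/\mu$ decreases in $\mu$. Since $\hat\rho_\mu=\mu/(\mu+\phi)$, the convolution $(k_0\delta_0+k+\mu)*\rho_\mu$ is the constant function $\mu$. Hence
\[
\D u+\mu u=g\quad\Longleftrightarrow\quad u=G_\mu g .
\]
We call the $R_\mu$ the \emph{relaxation operators}.

The kernel is \emph{log-convex} if $k(\frac{s+t}2)^2\le k(s)k(t)$ for all $s,t>0$. This holds for $k=0$ and for every completely monotone kernel, in particular for the fractional, multi-term, distributed order and tempered ones.

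\subsection{Ellipticity}
Let $m\ge1$ and $m_1,m_2\ge0$ be integers with $m_1+m_2=2m$, and let
\begin{equation}\label{eq:A}
A(t)u=\sum_{|\alpha|\le m_1,\ |\beta|\le m_2}D^\alpha\big(a_{\alpha\beta}(t,\cdot)D^\beta u\big).
\end{equation}
The case $m_1=0$ is the non-divergence form and $m_1=m$ is the divergence form. The operator maps $X_1=W^{m_2,q}_w$ into $X_0=W^{-m_1,q}_w$. We write $\sum'$ for sums over the leading indices $|\alpha|=m_1$, $|\beta|=m_2$.
\begin{enumerate}
\item[\textbf{(E)}] The $a_{\alpha\beta}:J\times\R^d\to\C^{N\times N}$ are measurable, $\|a_{\alpha\beta}\|\le K$, and
\[
\operatorname{Re}\Big\lb{\sum}'\xi^{\alpha+\beta}a_{\alpha\beta}(t,x)z,z\Big\rb\ge\kappa|\xi|^{2m}|z|^2,\qquad \xi\in\R^d,\ z\in\C^N .
\]
\end{enumerate}
We take $\kappa\in(0,1]$, and $K$ so large that $(-\Delta)^m$ can be written in this form. For a ball $B$ let
\[
\osc_B(t)={\sum}'\big\lb\|a_{\alpha\beta}(t,\cdot)-\lb a_{\alpha\beta}(t,\cdot)\rb_B\|\big\rb_B .
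\]
Given $\delta>0$ and $r_0\in(0,\infty]$, we consider two smallness conditions.
\begin{enumerate}
\item[\textbf{(O)}] $R_{r^{-2m}}\osc_B\le\delta$ a.e.\ on $J$, for every ball $B$ of radius $r<r_0$.
\item[\textbf{(O$'$)}] $\osc_B(t)\le\delta$ for all $t$, for every ball $B$ of radius $r<r_0$.
\end{enumerate}
Condition (O$'$) implies (O) for every kernel. It holds for any $\delta$, with a suitable $r_0$, if the leading coefficients are uniformly continuous or VMO in $x$, uniformly in $t$.

For the derivative of order $\vartheta\in(0,1]$, the measure $\rho_{r^{-2m}}$ is the dilation by $\tau=r^{2m/\vartheta}$ of a fixed non-increasing density $\rho_1$. If the means of $\osc_B$ over intervals of length $\tau$ are at most $\delta'$, then
\[
R_{r^{-2m}}\osc_B\le C\int_0^\epsilon\rho_1\,dt+(1+\rho_1(\epsilon))\delta',\qquad\epsilon>0 .
\]
So (O) follows from small mean oscillation over parabolic cylinders, which is the hypothesis in \cite{DK21}.

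\subsection{$L^p(L^q)$-theory for systems with memory}
Consider the system
\begin{equation}\label{eq:main}
\D u+(\lambda+A(t))u=\sum_{|\alpha|\le m_1}D^\alpha f_\alpha .
\end{equation}

\begin{theorem}[Arbitrary memory]\label{thm:main}
Let $p,q\in(1,\infty)$, $v\in A_p(\R)$ and $w\in A_q(\R^d)$ with $[v]_{A_p},[w]_{A_q}\le\Lambda$. Assume (K) and (E), and assume that $v=1$ or that $k$ is log-convex. There are $\delta,C>0$ depending only on $d,m,N,p,q,\kappa,K,\Lambda$, and $\lambda_0>0$ depending in addition on $r_0$, with the following property.

If (O) holds and $\lambda\ge\lambda_0$, then for all $f_\alpha\in L^p(J,v;L^q_w)$ equation \eqref{eq:main} has a unique solution $u\in L^p(J,v;X_1)$, and
\begin{equation}\label{eq:est}
\sum_{|\beta|\le m_2}\lambda^{1-\frac{|\beta|}{2m}}\|D^\beta u\|_{L^p(J,v;L^q_w)}\le C\sum_{|\alpha|\le m_1}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_{L^p(J,v;L^q_w)} .
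\end{equation}
If $r_0=\infty$ and $A$ has no lower order terms, every $\lambda>0$ is allowed.
\end{theorem}

None of the constants depends on $k_0$, $k$ or $T$. The equation itself then gives a bound for $\D u$ in $L^p(J,v;X_0)$. Weights in time do require some condition on the kernel.

\begin{example}
Let $k_0=0$ and $k=\one_{(0,1)}$, so that $\D u(t)=u(t)-u(t-1)$. Take $T=2$, $A=(-\Delta)^m$ and $f=\one_{(0,h)}(t)\psi(x)$ with $0<h<1$ and $\psi\neq0$. Then $u(t)=(1+\lambda+A)^{-2}\psi$ on $(1,1+h)$. For $v=|t|^\gamma$ with $0<\gamma<p-1$, the left side of \eqref{eq:est} is at least $ch^{1/p}$, while the right side is $O(h^{(1+\gamma)/p})$. So \eqref{eq:est} fails as $h\downarrow0$.
\end{example}

The next theorem identifies the exact condition, in a more general setting. Let $Y$ be a $\sigma$-finite measure space, whose points we still call $t$.
\begin{enumerate}
\item[\textbf{(P)}] $\D$ is a closed operator on $L^p(Y)$, and $G_\mu=(\mu+\D)^{-1}$ exists and is positive for every $\mu>0$.
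\end{enumerate}
Again we put $R_\mu=\mu G_\mu$. Being positive, $G_\mu$ extends to $L^p(Y;X)$ for each Banach space $X$. For $u,g\in L^p(Y;X)$ we write $\D u=g$ if $u=G_\mu(\mu u+g)$. By the resolvent identity this does not depend on $\mu$. The memory operator satisfies (P) with $Y=(J,v\,dt)$ whenever its relaxation operators are bounded on $L^p(J,v)$.

\begin{theorem}[Characterization]\label{thm:char}
Let $p,q\in(1,\infty)$ and assume (P). The following are equivalent.
\begin{enumerate}
\item[(1)] The family $\{R_\mu:\mu>0\}$ is $\mathcal R$-bounded on $L^p(Y;L^q(\R^d))$. That is, in the norm of this space, for all finite sequences $(\mu_i)$ and $(g_i)$,
\begin{equation}\label{eq:R}
\Big\|\Big(\sum_i|R_{\mu_i}g_i|^2\Big)^{1/2}\Big\|\le C\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\| .
\end{equation}
\item[(2)] In the same norm, $\|(-\Delta)^mu\|\le C\|\D u+(-\Delta)^mu\|$ for all $u\in\operatorname{Dom}(\D)\otimes C_c^\infty(\R^d)$.
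\item[(3)] The conclusion of Theorem \ref{thm:main} holds for all $w\in A_q$ and all systems \eqref{eq:A} satisfying (E), with $Y$ in place of $(J,v\,dt)$ and (O$'$) in place of (O). The constants may also depend on $\D$.
\end{enumerate}
\end{theorem}

No condition on the commutator of $\D$ and $A$ appears. Property (1) holds whenever $-\D$ generates a $C_0$-semigroup of positive contractions on $L^p(Y)$ (see \cite[Chapter 10]{HNVW}). For instance, $Y$ may be an open subset of $\R^n$ and $\D$ a real elliptic operator in divergence form with bounded measurable coefficients and Dirichlet conditions. Then \eqref{eq:est} holds although the coefficients are only measurable in the $n$ variables of $Y$.

For boundary value problems we return to the memory operator.

\begin{theorem}[Transference]\label{thm:transfer}
Let $X_1\hookrightarrow X_0$ be separable reflexive Banach spaces, let $p\in(1,\infty)$, and let $\A\subseteq\mathscr L(X_1,X_0)$ be bounded. Suppose that for each $L\in(0,\infty)$, each step function $B:(0,L)\to\A$ and each $g\in L^p(0,L;X_0)$, the problem
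\[
z'+Bz=g,\qquad z(0)=0,
\]
has a unique solution $z\in L^p(0,L;X_1)\cap W^{1,p}(0,L;X_0)$, and that $\|z\|_{L^p(0,L;X_1)}\le C_0\|g\|_{L^p(0,L;X_0)}$ with a fixed $C_0$.

Assume (K), and let $A:J\to\A$ be such that $A(\cdot)x$ is measurable for all $x\in X_1$. Then for each $f\in L^p(J;X_0)$ there is a unique $u\in L^p(J;X_1)$ with $\D u+Au=f$, and $\|u\|_{L^p(J;X_1)}\le C_0\|f\|_{L^p(J;X_0)}$.
\end{theorem}

\begin{corollary}[Dirichlet problem]\label{cor:dir}
Let $\mathcal O$ be a half-space or a bounded $C^{2m}$-domain, let $p\in(1,\infty)$ and $m_1=0$. There are $\delta,\lambda_0,C>0$, independent of $k_0$, $k$ and $T$, such that under (K), (E) and (O$'$) the following holds. For $\lambda\ge\lambda_0$ and $f\in L^p(J\times\mathcal O)$, the equation $\D u+(\lambda+A(t))u=f$ has a unique solution $u\in L^p(J;W^{2m,p}(\mathcal O)\cap W^{m,p}_0(\mathcal O))$, and
\[
\sum_{|\beta|\le2m}\lambda^{1-\frac{|\beta|}{2m}}\|D^\beta u\|_{L^p(J\times\mathcal O)}\le C\|f\|_{L^p(J\times\mathcal O)} .
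\]
\end{corollary}

Theorem \ref{thm:transfer} does not imply Theorem \ref{thm:main}, since it allows neither weights in time nor the averaged condition (O).

\section{Domination of frequency blocks}\label{sec:dom}

In this section we assume (P) and fix $q\in(1,\infty)$ and $w\in A_q$.

\subsection{An energy estimate for symbols}
Let $\Omega_0=\{|\xi|\le2\}$ and $\Omega_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. For $\theta\in(0,1)$ and smooth $\sigma:\R^d\to\C^{N\times N}$ put
\[
\|\sigma\|_j=\sum_{|\gamma|\le d+1}\frac{(\theta2^j)^{|\gamma|}}{\gamma!}\sup_{\xi\in\Omega_j}\|\partial^\gamma\sigma(\xi)\| .
\]
The Leibniz rule gives $\|\sigma_1\sigma_2\|_j\le\|\sigma_1\|_j\|\sigma_2\|_j$. The following lemma is our form of the energy argument in \cite{GV}.

\begin{lemma}\label{lem:energy}
There are $\theta,c\in(0,1)$ and $C_1\ge1$, depending only on $d,m,\kappa,K$, with the following property. Let $b(\xi)=I+\sum'\xi^{\alpha+\beta}b_{\alpha\beta}$, with constant matrices $b_{\alpha\beta}$ satisfying (E). Then, with $\mu_j=c2^{2mj}$ and $\nu_j=C_12^{2mj}$,
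\[
\|\nu_jI-b\|_j\le\nu_j-\mu_j,\qquad j\ge0 .
\]
\end{lemma}

\begin{proof}
Let $h=2^{2mj}$ and $c_0=\kappa2^{-2m}$. There is $K_0\ge1$, depending on $d,m,K$, such that on $\Omega_j$
\[
\operatorname{Re}\lb b(\xi)z,z\rb\ge c_0h|z|^2,\qquad 2^{j|\gamma|}\|\partial^\gamma b(\xi)\|\le K_0h\quad(|\gamma|\le d+1).
\]
For $\nu=K_0^2h/c_0$ it follows that
\[
|(\nu-b(\xi))z|^2\le(\nu^2-2\nu c_0h+K_0^2h^2)|z|^2=(\nu^2-\nu c_0h)|z|^2\le(\nu-\tfrac12c_0h)^2|z|^2 .
\]
The terms with $\gamma\ne0$ contribute at most $(e^{d\theta}-1)K_0h$ to $\|\nu I-b\|_j$. For small $\theta$ this is at most $c_0h/4$. So we can take $c=c_0/4$ and $C_1=K_0^2/c_0$.
\end{proof}

We keep these values of $\theta$, $\mu_j$ and $\nu_j$. From now on $Q$ denotes a dyadic cube with centre $x_Q$ and side length $\ell_Q=2^{-j}$, where $j=j(Q)\ge0$. For a tempered distribution $g$ with values in $\C^N$ define
\begin{gather*}
\Nn_Q(g)=\sup\big\{|\sigma(D)g(x_Q)|:\operatorname{supp}\sigma\subseteq\Omega_j,\ \|\sigma\|_j\le1\big\},\\
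Sg=\Big(\sum_Q\Nn_Q(g)^2\one_Q\Big)^{1/2}.
\end{gather*}
Also let $\eta_Q(x)=\ell_Q(\ell_Q+|x-x_Q|)^{-d-1}$. Note that $\int\eta_Q|g|\le C\inf_QMg$.

\begin{lemma}\label{lem:N}
The following hold.
\begin{enumerate}
\item[(a)] $\Nn_Q(b(D)g)\le\|b\|_j\,\Nn_Q(g)$ for every matrix-valued polynomial $b$. In particular $\Nn_Q(D^\alpha g)\le C2^{j|\alpha|}\Nn_Q(g)$.
\item[(b)] $\Nn_Q(g)\le C\int\eta_Q|g|$. Hence $\Nn_Q$ is a continuous seminorm on $X_0$.
\item[(c)] $\|Sg\|_{L^q(w)}\eqsim\|g\|_{L^q_w}$ for $g\in L^q_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from submultiplicativity. For (b), integrating by parts up to $d+1$ times shows that the kernel of $\sigma(D)$ is bounded by $C2^{jd}(1+2^j|x|)^{-d-1}$.

For (c), let $\tilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, where $\Delta_{-1}=0$. Its symbol equals $1$ on $\Omega_j$. For $x\in Q$ we obtain
\[
C^{-1}|\Delta_jg(x)|\le\Nn_Q(g)=\Nn_Q(\tilde\Delta_jg)\le CM(\tilde\Delta_jg)(x),
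\]
where the first inequality uses the symbol $\varphi_j(\xi)e^{i(x-x_Q)\cdot\xi}I$. Now apply (W1) and (W2).
\end{proof}

\subsection{The domination theorem}

\begin{theorem}\label{thm:dom}
Let $B(t)=\sum'b_{\alpha\beta}(t)D^{\alpha+\beta}$ have $x$-independent coefficients satisfying (E). Let $u\in L^p(Y;X_1)$ and $h\in L^p(Y;X_0)$ satisfy $\D u+u+Bu=h$. Then for every $Q$,
\[
\Nn_Q(u)\le G_{\mu_j}\Nn_Q(h)\quad\text{a.e. on }Y .
\]
\end{theorem}

\begin{proof}
Write $\mu=\mu_j$ and $\nu=\nu_j$. For $g\in L^p(Y;X_0)$ we have $\Nn_Q(G_\nu g)\le G_\nu\Nn_Q(g)$. For simple functions this follows from positivity, and it extends by continuity. We apply it to the identity
\[
u=G_\nu\big(h+(\nu-1-B)u\big).
\]
By Lemmas \ref{lem:energy} and \ref{lem:N}(a), $\Nn_Q((\nu-1-B(t))u(t))\le(\nu-\mu)\Nn_Q(u(t))$. Therefore
\[
\big(I-(\nu-\mu)G_\nu\big)\Nn_Q(u)\le G_\nu\Nn_Q(h).
\]
By the resolvent identity, the positive operator $I+(\nu-\mu)G_\mu$ is the inverse of $I-(\nu-\mu)G_\nu$, and its product with $G_\nu$ is $G_\mu$. Applying it to both sides gives the result.
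\end{proof}

\subsection{Freezing the coefficients}
We will apply Theorem \ref{thm:dom} with different frozen coefficients on each cube. The next lemma sums the errors at a fixed time. Its proof is a stopping time argument of the kind used for tent spaces in \cite{CMS}. For $a:\R^d\to\C^{N\times N}$ put
\[
\omega_Q(a)=\int\eta_Q\,\|a-\lb a\rb_Q\|\,dx .
\]

\begin{lemma}\label{lem:freeze}
There are $C,\gamma_0>0$, depending only on $d,N,q,K,\theta$ and an upper bound for $[w]_{A_q}$, such that for all measurable $a$ with $\|a\|\le K$, all $\varepsilon>0$ and all $g\in L^q_w$,
\[
\Big\|\Big(\sum_{Q:\ \omega_Q(a)\le\varepsilon}\Nn_Q\big((a-\lb a\rb_Q)g\big)^2\one_Q\Big)^{1/2}\Big\|_{L^q(w)}\le C\varepsilon^{\gamma_0}\|g\|_{L^q_w}.
\]
\end{lemma}

\begin{proof}
By monotone convergence it suffices to sum over a finite family $\mathscr Q$ of such cubes. Call the resulting square function $F$. For a dyadic cube $P$, let $F_P$ and $S_P$ be defined like $F$ and $S$, with the sums restricted to $Q\subseteq P$. Choose $s$ as in (W1), and define $r\in(1,s)$ by $2/r=1+1/s$. Then $1/r=1/r'+1/s$. Put $g^*=(M|g|^s)^{1/s}$.

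\emph{Step 1:} We show that for $\ell_P\le1$,
\begin{equation}\label{eq:local}
\lb(S_Ph)^r\rb_P^{1/r}\le C\Big(\int\eta_P|h|^r\Big)^{1/r}.
\end{equation}
For $h\one_{3P}$ this follows from Lemma \ref{lem:N}(c) in unweighted $L^r$. If $Q\subseteq P$, then $\eta_Q\le C(\ell_Q/\ell_P)\eta_P$ outside $3P$. Lemma \ref{lem:N}(b) and a geometric sum then give $S_P(h\one_{\R^d\setminus3P})\le C\int\eta_P|h|$. This proves \eqref{eq:local}.

\emph{Step 2:} Let $P\in\mathscr Q$ and $\tilde a=a-\lb a\rb_P$. For $Q\subseteq P$ we have $a-\lb a\rb_Q=\tilde a-\lb\tilde a\rb_Q$, and so
\[
F_P\le S_P(\tilde ag)+M(\one_P\|\tilde a\|)\,S_Pg .
\]
By \eqref{eq:local}, H\"older's inequality and the boundedness of $M$ on $L^{r'}$,
\[
\lb F_P\rb_P\le C\Big(\int\eta_P\|\tilde a\|^{r'}\Big)^{1/r'}\Big(\int\eta_P|g|^s\Big)^{1/s}\le C\varepsilon^{1/r'}\inf_Pg^* .
\]
The last step uses $\|\tilde a\|\le2K$ and $\omega_P(a)\le\varepsilon$.

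\emph{Step 3:} Let $P$ be any dyadic cube, and let $P_i$ be the maximal members of $\mathscr Q$ contained in $P$. They are disjoint and $F_P=\sum_iF_{P_i}$. By Step 2, $\lb F_P\rb_P\le C\varepsilon^{1/r'}\lb g^*\rb_P$.

On $P$ we have $F^2=F_P^2+c_P^2$ with a constant $c_P\ge0$, and hence $0\le F-c_P\le F_P$. It follows that $M^\#F\le C\varepsilon^{1/r'}Mg^*$. Since $F$ is bounded with compact support, (W3) and (W1) give the claim with $\gamma_0=1/r'$.
\end{proof}

\section{Random time change}\label{sec:transfer}

The proof of Theorem \ref{thm:transfer} averages solutions of the classical problem along random paths. Path representations for non-autonomous equations with memory can be found in \cite{Kol}. Krylov and Priola \cite{KP} used Poisson processes to transfer parabolic estimates without loss in the constants.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
We may assume $T<\infty$. Indeed, solutions on finite intervals patch together by uniqueness, and the estimate does not depend on $T$.

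\emph{Step 1:} Let $\nu>0$. We claim that $\nu+B:X_1\to X_0$ is invertible for all $B\in\A$. We also claim that for $B_0,\dots,B_n\in\A$ and $g_0,\dots,g_n\in X_0$, the solution of
\begin{equation}\label{eq:rec}
\nu(x_i-x_{i-1})+B_ix_i=g_i,\qquad x_{-1}=0,
\end{equation}
satisfies
\begin{equation}\label{eq:recest}
\sum_{i=0}^n\|x_i\|_{X_1}^p\le C_0^p\sum_{i=0}^n\|g_i\|_{X_0}^p .
\end{equation}

If $Bx=-\nu x$, then $z(s)=(e^{\nu s}-1)x$ solves $z'+Bz=\nu x$. The hypothesis with $L\to\infty$ forces $x=0$. So $\nu+B$ is injective, and it remains to construct a solution of \eqref{eq:rec} satisfying \eqref{eq:recest}.

Let $e_0,\dots,e_n$ be independent exponential random variables with mean $1/\nu$. Put $s_{-1}=0$ and $s_i=e_0+\dots+e_i$. Let $z$ solve $z'+B_iz=g_i$ on each $(s_{i-1},s_i)$, with $z(0)=0$. By the hypothesis, $z$ depends continuously on the switching times, and $\int_0^{s_n}(\|z\|_{X_1}+\|z'\|_{X_0})\,ds\le Cs_n$. So the expectations below exist.

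Let $z_i$ be the solution obtained by keeping $(B_i,g_i)$ for all $s>s_{i-1}$. It is independent of $e_i$ and equals $z$ on $[0,s_i]$. Hence
\[
x_i:=\nu\,\E\int_{s_{i-1}}^{s_i}z\,ds=\E\int_0^\infty\nu e^{-\nu s}z_i(s_{i-1}+s)\,ds=\E z(s_i).
\]
Integrating the equation for $z$ over $(s_{i-1},s_i)$ and taking expectations gives \eqref{eq:rec}. Since $\nu\E e_i=1$, Jensen's inequality yields
\[
\sum_i\|x_i\|^p_{X_1}\le\nu\,\E\int_0^{s_n}\|z\|_{X_1}^p\,ds\le\nu C_0^p\,\E\sum_ie_i\|g_i\|^p_{X_0},
\]
which is \eqref{eq:recest}. In particular $\|(\nu+B)^{-1}\|_{\mathscr L(X_0,X_1)}\le C_0$. By separability, $t\mapsto(\nu+A(t))^{-1}x$ is measurable for each $x\in X_0$.

\emph{Step 2:} We prove the theorem with $\D u$ replaced by $\nu(u-\pi*u)$, where $\pi$ is a sub-probability measure on $[0,\infty)$. Adding the missing mass at the point $T$ does not change $\pi*u$ on $J$, so we may take $\pi$ to be a probability measure.

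Let $u\in L^p(J;X_1)$ and $f=\nu(u-\pi*u)+Au$. Put $g_0=(\nu+A)u$ and $g_i=f$ for $i\ge1$. For $t\le0$ extend these functions by zero, and $A$ by a fixed element of $\A$. Let $\sigma_1,\dots,\sigma_n$ be independent with law $\pi$. For $t<T$ define $Z_0=u$ and
\[
Z_i(t)=(\nu+A(t))^{-1}\big(f(t)+\nu Z_{i-1}(t-\sigma_i)\big).
\]
As $Z_{i-1}$ is independent of $\sigma_i$, induction gives $\E Z_i=u$.

For $t\in\R$ let $t_i=t+\sigma_1+\dots+\sigma_i$. The indices with $t_i<T$ form an initial segment. On this segment $x_i=Z_i(t_i)$ solves \eqref{eq:rec} with operators $A(t_i)$ and data $g_i(t_i)$. We apply \eqref{eq:recest}, integrate over $t\in\R$, and take expectations. Translation invariance and Jensen's inequality give
\[
(n+1)\|u\|^p_{L^p(J;X_1)}\le\E\sum_{i=0}^n\|Z_i\|^p_{L^p(J;X_1)}\le C_0^p\big(\|g_0\|^p_{L^p(J;X_0)}+n\|f\|^p_{L^p(J;X_0)}\big).
\]
Dividing by $n$ and letting $n\to\infty$ proves the estimate. For small $\nu$ the equation $(\nu+A)u-\nu\pi*u=f$ is solvable by a Neumann series. The method of continuity in $\nu$ gives solvability for all $\nu>0$.

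\emph{Step 3:} The operators $T_s=\pi_s*$ form a $C_0$-semigroup on $L^p(J;X_0)$ with resolvent $G_\mu$, so its generator is $-\D$. Step 2 applies to $\D_\epsilon=\epsilon^{-1}(I-T_\epsilon)$. Since $\D_\epsilon u\to\D u$ on the domain of $\D$, the estimate and uniqueness follow.

For existence, solve $\D_\epsilon u_\epsilon+Au_\epsilon=f$. Along a subsequence, $u_\epsilon\to u$ weakly in $L^p(J;X_1)$. Moreover,
\[
G_1(f-Au_\epsilon)=G_1\D_\epsilon u_\epsilon=\frac1\epsilon\int_0^\epsilon T_s(I-G_1)u_\epsilon\,ds .
\]
By reflexivity the adjoint semigroup is strongly continuous, so we can pass to weak limits. This gives $u=G_1(u+f-Au)$, that is, $\D u+Au=f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dir}]
For $\D=\partial_t$ the statement is contained in the theorems of Dong and Kim \cite{DK11} on the Dirichlet problem. Their constants depend on the coefficients only through $\kappa$, $K$ and $r_0$. Let $X_0=L^p(\mathcal O)$, and equip $X_1=W^{2m,p}(\mathcal O)\cap W_0^{m,p}(\mathcal O)$ with the norm $\sum_\beta\lambda^{1-|\beta|/2m}\|D^\beta u\|_{L^p}$. Let $\A$ consist of the operators $\lambda+B$, where $B$ is time-independent and satisfies (E) and (O$'$). A step function built from such $B$ again satisfies (E) and (O$'$). Hence Theorem \ref{thm:transfer} applies.
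\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:char}}\label{sec:proofs}

\subsection{$\mathcal R$-boundedness of the relaxation operators}
As in \cite{GLV,GV}, we obtain $\mathcal R$-bounds from weighted estimates by extrapolation.

\begin{proposition}\label{prop:R}
Assume (K), and let $p,q,r\in(1,\infty)$ and $v\in A_p$. Suppose that $v=1$ or that $k$ is log-convex. Then for every weight $w$, in the norm of $L^p(J,v;L^q(w))$,
\begin{equation}\label{eq:Rr}
\Big\|\Big(\sum_i|R_{\mu_i}g_i|^r\Big)^{1/r}\Big\|\le C\Big\|\Big(\sum_i|g_i|^r\Big)^{1/r}\Big\|
\end{equation}
for all finite sequences $\mu_i>0$ and $g_i$. The constant depends only on $p,q,r$ and an upper bound for $[v]_{A_p}$.
\end{proposition}

\begin{proof}
\emph{Step 1:} Let $k$ be log-convex. We recall why $\rho_\mu$ is the sum of an atom at $0$ and a non-increasing density. For $h>0$ put
\[
b_n=k_0\one_{\{n=0\}}+\int_{nh}^{(n+1)h}(k+\mu)\,dt,\qquad n\ge0 .
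\]
This sequence is positive and non-increasing, and $b_n^2\le b_{n-1}b_{n+1}$ by the Cauchy--Schwarz inequality. By Kaluza's theorem \cite{Ka}, the coefficients of $\sum c_nz^n=1/\sum b_nz^n$ satisfy $c_n\le0$ for $n\ge1$. Also
\[
c_0b_n=\sum_{i=1}^n|c_i|b_{n-i}\ge b_n\sum_{i=1}^n|c_i| .
\]
So $\chi_h(t)=\sum_{nh\le t}c_n$ is non-negative and non-increasing. Its Laplace transform is $(z\sum_nb_ne^{-nhz})^{-1}$, which tends to $(\mu+\phi(z))^{-1}$ as $h\downarrow0$. Thus $\mu\chi_h\,dt\to\rho_\mu$ vaguely, and $t\mapsto\rho_\mu([0,t])$ is concave on $(0,\infty)$, as claimed.

It follows that $|R_\mu g|\le Mg$ a.e., with $M$ acting in time. For fixed $x$, (W1) gives the estimate in $L^q(J,v;\ell^r)$ for all $v\in A_q$. Integrating in $x$ proves \eqref{eq:Rr} for $p=q$, and (W4) gives all $p$.

\emph{Step 2:} Let $v=1$ and let $k$ be arbitrary. Take $X_0=L^q(w;\ell^r_n)$ and $B=\operatorname{diag}(\mu_1,\dots,\mu_n)$, and let $X_1$ be $X_0$ with the norm $\|Bx\|_{X_0}$. For $\A=\{B\}$, the hypothesis of Theorem \ref{thm:transfer} is \eqref{eq:Rr} for $\D=\partial_t$, which is covered by Step 1. Its conclusion is \eqref{eq:Rr} for $\D$.
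\end{proof}

\subsection{Estimates and solvability}

\begin{proof}[Proof of Theorem \ref{thm:main} and of (1)$\Rightarrow$(3) in Theorem \ref{thm:char}]
In the case of Theorem \ref{thm:main} let $Y=(J,v\,dt)$. By Proposition \ref{prop:R}, (P) and \eqref{eq:R} then hold in both cases. Multiplying the $g_i$ by $w^{1/q}$ shows that \eqref{eq:R} holds in $L^p(Y;L^q(w))$ as well. We write $\|\cdot\|$ for the norm of this space.

\emph{Step 1: Scaling.} Let $\varrho=\lambda^{1/2m}$. Replace $x$ by $x/\varrho$ and divide the equation by $\lambda$. Then $\D$ becomes $\D/\lambda$, which has the same family of relaxation operators, and $[w]_{A_q}$ is unchanged. Conditions (O) and (O$'$) hold with $r_0$ replaced by $\varrho r_0$. If $\varrho\ge1$, the lower order coefficients are now bounded by $K/\varrho$.

So we consider $\D u+u+Au=\sum D^\alpha f_\alpha$ with $u\in L^p(Y;X_1)$, and we have to prove
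\[
U:=\sum_{|\beta|\le m_2}\|D^\beta u\|\le C\sum_{|\alpha|\le m_1}\|f_\alpha\| .
\]

\emph{Step 2: Freezing.} Move the lower order terms to the right side and call the new data $\tilde f_\alpha$. Then $\sum\|\tilde f_\alpha\|\le\sum\|f_\alpha\|+C\varrho^{-1}U$. For a cube $Q$, the operator $B_Q(t)=\sum'\lb a_{\alpha\beta}(t,\cdot)\rb_QD^{\alpha+\beta}$ satisfies (E), and
\[
\D u+u+B_Qu=\sum_\alpha D^\alpha\tilde f_\alpha-{\sum}'D^\alpha\big((a_{\alpha\beta}-\lb a_{\alpha\beta}\rb_Q)D^\beta u\big).
\]
Define functions on $Y$ by
\[
e_Q={\sum}'\Nn_Q\big((a_{\alpha\beta}-\lb a_{\alpha\beta}\rb_Q)D^\beta u\big),\qquad\omega_Q={\sum}'\omega_Q(a_{\alpha\beta}).
\]
Since $2^{j(m_1+m_2)}=\mu_j/c$, Theorem \ref{thm:dom} and Lemma \ref{lem:N}(a) give
\[
\Nn_Q(D^\beta u)\le CR_{\mu_j}\Big(\sum_\alpha\Nn_Q(\tilde f_\alpha)+e_Q\Big),\qquad|\beta|\le m_2 .
\]

For a family $F=(F_Q)$ of non-negative functions on $Y$, let
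\[
\sq F=\Big\|\Big(\sum_QF_Q^2\one_Q\Big)^{1/2}\Big\|,\qquad(RF)_Q=R_{\mu_{j(Q)}}F_Q .
\]
By \eqref{eq:R} and monotone convergence, $\sq{RF}\le C\sq F$. With Lemma \ref{lem:N}(c) we obtain
\[
U\le C\sum_\alpha\|f_\alpha\|+C\varrho^{-1}U+C\sq{Re}.
\]

Split $e=e'+e''$, where $e'_Q=e_Q\one_{\{\omega_Q\le\varepsilon\}}$. Lemma \ref{lem:freeze}, applied at each $t$, gives $\sq{Re'}\le C\sq{e'}\le C\varepsilon^{\gamma_0}U$. Since $\omega_Q\le C$ for all cubes, it also gives $\sq e\le CU$. We fix $\varepsilon$ small and take $\varrho$ large, and absorb these terms:
\begin{equation}\label{eq:absorb}
U\le C\sum_\alpha\|f_\alpha\|+C\sq{Re''}.
\end{equation}

\emph{Step 3: Cubes of large oscillation.} Let $L\ge d$ be such that $L^{-2m}\le c$, and assume $\varrho r_0>L$. Let $B$ be the ball with centre $x_Q$ and radius $L\ell_Q$. We have $\eta_Q\le CL^d/|B|$, and the integral of $\eta_Q$ outside $B$ is at most $C/L$. The means of the leading coefficients over $Q$ and over $B$ differ by at most $CL^d\osc_B$. Hence
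\begin{equation}\label{eq:omega}
\omega_Q\le C\big(L^d\osc_B+L^{-1}\big).
\end{equation}
Under (O$'$), we choose first $L$ and then $\delta$ so that $\omega_Q\le\varepsilon$ for all $Q$. Then $e''=0$, and the estimate is proved.

Now let $\D$ be the memory operator and assume (O). Put $\mu'=(L\ell_Q)^{-2m}\le\mu_j$. Since $\rho_\mu/\mu$ decreases in $\mu$, we have $\rho_{\mu_j}\le L^{2m}\rho_{\mu'}$. By \eqref{eq:omega}, (O) and $R_\mu1\le1$,
\[
R_{\mu_j}\one_{\{\omega_Q>\varepsilon\}}\le\varepsilon^{-1}R_{\mu_j}\omega_Q\le C\varepsilon^{-1}\big(L^{d+2m}\delta+L^{-1}\big)=:\zeta .
\]
Choose $1<s<\min\{p,q,2\}$ with $v\in A_{p/s}$. H\"older's inequality for the measure $\rho_{\mu_j}$ gives
\[
R_{\mu_j}e_Q''\le\zeta^{1/s'}\big(R_{\mu_j}e_Q^s\big)^{1/s}.
\]
Apply Proposition \ref{prop:R} with exponents $(p/s,q/s,2/s)$ to the functions $e_Q^s\one_Q$. This yields
\[
\sq{Re''}\le C\zeta^{1/s'}\sq e\le C\zeta^{1/s'}U .
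\]
Choosing first $L$ and then $\delta$ makes $\zeta$ as small as we wish, and \eqref{eq:absorb} proves the estimate.

The size of $\varrho$ was used only to absorb the lower order terms and to have $\varrho r_0>L$. This gives the stated dependence of the constants and the last assertion of Theorem \ref{thm:main}. The estimate also implies uniqueness.

\emph{Step 4: Existence.} Let $\mathscr E=\{u\in L^p(Y;X_1):\D u\in L^p(Y;X_0)\}$, with the graph norm. The operators $A_\tau=\tau A+(1-\tau)(-\Delta)^m$, $\tau\in[0,1]$, satisfy the same hypotheses as $A$. So the maps $\D+1+A_\tau:\mathscr E\to L^p(Y;X_0)$ are uniformly bounded below. By the method of continuity it suffices to show that the range is dense for $\tau=0$.

The functions $g\otimes\psi$ with $g\in L^p(Y)$ and $\hat\psi\in C_c^\infty(\R^d;\C^N)$ span a dense subspace of $L^p(Y;X_0)$. For such data define $u$ by its Fourier transform in $x$,
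\[
\hat u(\cdot,\xi)=\hat\psi(\xi)\,G_{1+|\xi|^{2m}}g .
\]
This is a Schwartz function of $x$ with values in $\operatorname{Dom}(\D)^N$, and it solves the equation. Since $(1+|x|)^{-d}\in L^q(w)$, Sobolev embedding gives
\[
\|h\|_{X_1}\le C\sum_{|\gamma|\le m_2+d}\int(1+|x|)^d|D^\gamma h|\,dx .
\]
By Minkowski's inequality $u$ and $\D u$ belong to $L^p(Y;X_1)$, and so $u\in\mathscr E$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:char}]
For (3)$\Rightarrow$(2), take $A=(-\Delta)^m$, $m_1=0$, $w=1$ and $r_0=\infty$, and let $\lambda\downarrow0$.

For (2)$\Rightarrow$(1) we use a modulation argument in the spirit of \cite{CP01}. By continuity and density we may assume that the numbers $\xi_i=\mu_i^{1/2m}$, $1\le i\le n$, are linearly independent over $\mathbb Q$, and that $g_i\in L^p(Y)\otimes C_c^\infty(\R^d)$. For $h=(h_i)$ put
\[
V_\epsilon h(t,x)=\epsilon^{d/q}\sum_ie^{\mathrm i\xi_ix_1}h_i(t,\epsilon x),
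\]
and let $u_\epsilon=V_\epsilon(G_{\mu_i}g_i)$. In $L^p(Y;L^q)$ we have
\[
(-\Delta)^mu_\epsilon=V_\epsilon(R_{\mu_i}g_i)+O(\epsilon),\qquad\D u_\epsilon+(-\Delta)^mu_\epsilon=V_\epsilon(g_i)+O(\epsilon).
\]
For $h_i\in L^p(Y)\otimes C_c^\infty$ and fixed $t$, Weyl's equidistribution theorem and Khintchine's inequality give
\[
\lim_{\epsilon\downarrow0}\|V_\epsilon h(t)\|_{L^q}^q=\int_{\mathbb T^n}\Big\|\sum_iz_ih_i(t)\Big\|_{L^q}^q\,dz\eqsim_q\Big\|\Big(\sum_i|h_i(t)|^2\Big)^{1/2}\Big\|^q_{L^q}.
\]
Apply (2) to $u_\epsilon$ and let $\epsilon\downarrow0$. Dominated convergence in $t$ yields \eqref{eq:R}.
\end{proof}

\subsection{The initial value problem}
On a finite interval the parameter $\lambda$ can be removed as soon as $\phi$ is unbounded. Consider
\begin{equation}\label{eq:ivp}
\D(u-u_0)+A(t)u=f\quad\text{on }J .
\end{equation}
Call $u_0\in X_0$ \emph{admissible} if there is $z\in L^p(J,v;X_1)$ with $\D(z-u_0)\in L^p(J,v;X_0)$. Let $\|u_0\|_{\rm tr}$ be the infimum, over such $z$, of the sum of these two norms. Admissibility does not depend on $A$. It is necessary for solving \eqref{eq:ivp} in the class below, and for $T<\infty$ every $u_0\in X_1$ has it.

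\begin{theorem}
Let the hypotheses of Theorem \ref{thm:main} hold, including (O). Suppose that $T<\infty$, and that $k_0>0$ or $k$ is unbounded. Then for all $f\in L^p(J,v;X_0)$ and all admissible $u_0$, problem \eqref{eq:ivp} has a unique solution $u\in L^p(J,v;X_1)$, and
\[
\|u\|_{L^p(J,v;X_1)}+\|\D(u-u_0)\|_{L^p(J,v;X_0)}\le C\big(\|f\|_{L^p(J,v;X_0)}+\|u_0\|_{\rm tr}\big).
\]
Here $C$ also depends on $T$, $r_0$ and the kernel.
\end{theorem}

\begin{proof}
After subtracting $z$ we may assume $u_0=0$. For $\varsigma\ge0$ let $v_\varsigma(t)=e^{-p\varsigma t}v(t)$. For $g\ge0$ we have $e^{-\varsigma t}R_\mu(e^{\varsigma\cdot}g)\le R_\mu g$. So the two instances of \eqref{eq:Rr} used above hold for $v_\varsigma$ with the same constants. These were the only properties of $v$ needed in the proof of Theorem \ref{thm:main}. Therefore $\D+\lambda_0+A$ is an isomorphism from $\mathscr E$ onto $L^p(J,v_\varsigma;X_0)$, and in the $v_\varsigma$-norms its inverse is bounded independently of $\varsigma$.

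The measure $e^{-\varsigma t}\rho_1(dt)$ has mass $(1+\phi(\varsigma))^{-1}$. Hence $G_1$ has norm at most $C(1+\phi(\varsigma))^{-1}$ on $L^p(J,v_\varsigma)$. For $v=1$ this is Young's inequality. For log-convex $k$ it follows from domination by $M$, as in Step 1 of Proposition \ref{prop:R}.

Our assumption on the kernel means that $\phi(\varsigma)\to\infty$. Since $u=G_1(u+\D u)$, the norm of $\lambda_0I:\mathscr E\to L^p(J,v_\varsigma;X_0)$ tends to zero as $\varsigma\to\infty$. For large $\varsigma$, a Neumann series shows that $\D+A$ is invertible. As $T<\infty$, the weights $v$ and $v_\varsigma$ are comparable on $J$, and the result follows.
\end{proof}

\end{document}
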